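\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\sne}{\mathrm{ne}}
\newcommand{\wne}{\mathrm{NE}}

\title[Fillings of Cylinders and Affine Permutations]{Increasing Chains in
Fillings of Cylinders and Pattern Avoiding Affine Permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Using growth diagrams, we show that the number of periodic fillings of a
cylindric Ferrers shape with given length of the longest increasing chain does
not depend on the shape. From this we obtain the number of affine permutations
avoiding the skew sum of two increasing patterns of arbitrary lengths. The
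patterns $3412$ and $4123$ are special cases, which proves a conjecture of
Andrew Crites. We refine the formula by descent sets, and confirm a conjecture
of Neal Madras and Justin Troyka for an infinite family of patterns.
\end{abstract}
\maketitle

\section{Introduction}

This article is about fillings of shapes drawn on a cylinder. Our aim is to
settle a conjecture that Andrew Crites~\cite{Crites} made in 2010: the number of
affine permutations of size $n$ avoiding $3412$, and also the number avoiding
$4123$, is
\begin{equation}\label{eq:Crites}
  \frac13\sum_{j=0}^n\binom nj^2\binom{2j}j .
\end{equation}
Theorem~\ref{thm:main} gives such a formula for every pattern consisting of an
increasing sequence followed by a second one with smaller entries. The answer
depends only on the length of the pattern.

Andrew Crites showed that the number of affine permutations avoiding a pattern
is finite precisely when the pattern avoids $321$. Hence our theorem covers all
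skew decomposable patterns for which there is something to count. For ordinary
permutations, these patterns are as hard to avoid as a monotone pattern, by the
theorem of J\"orgen Backelin, Julian West and Guoce Xin~\cite{BWX}, and the
enumeration is given by Ira Gessel's Toeplitz determinant~\cite{Gessel}. This
route is closed in the affine case, where an increasing pattern is never avoided
and a decreasing pattern of length at least three is avoided infinitely often
for $n\ge2$. Nevertheless Gessel's theorem has an affine counterpart,
Theorem~\ref{thm:series}, in which only the diagonal entries of the determinant
survive.

We use growth diagrams, as in Martin Rubey's proof~\cite{Rubey} of Jakob Jonsson's
conjecture~\cite{Jonsson} on moon polyominoes, which in turn builds on work of
Christian Krattenthaler~\cite{Kratt}. Rubey's idea is to move a column of a
polyomino by acting on the partitions along the border of a growth diagram, and
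to recompute the filling afterwards. Greene's theorem then guarantees that the
lengths of chains are retained. He acts on the border by promotion. On a
cylinder the border is a closed loop, and a simpler operation takes the place of
promotion: after removing a redundant summand, the loop is determined by its
steps, and these can be reordered freely. Thus columns may be moved past
columns and even past rows (Theorem~\ref{thm:cylinder}).

Several other ingredients are known. The bijection in
Proposition~\ref{prop:border} is a form of the skew Robinson--Schensted
correspondence of Bruce Sagan and Richard Stanley~\cite{SaganStanley}. It
underlies Alexei Borodin's periodic Schur process~\cite{Borodin}, was described
with growth diagrams by Robin Langer~\cite{Langer}, and its Greene invariants
were studied by Takashi Imamura, Matteo Mucciconi and Tomohiro
Sasamoto~\cite{IMS}. Lemma~\ref{lem:split} is a periodic version of the
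colouring argument in~\cite{BabsonWest,BWX}. Recently Alexander
Dobner~\cite{Dobner} used a cylindric local rule to treat ordinary permutations
avoiding $d\cdots1(d+1)$ together with an increasing pattern.

\section{Definitions}

\subsection{Cylindric Shapes}
We fix positive integers $m$ and $n$. The \emph{cell} $(i,j)\in\Z^2$, in column
$i$ and row $j$, is the unit square with top right corner $(i,j)$. The
\emph{height} of a cell or a corner $(i,j)$ is $mj-ni$. It is unchanged by the
translation $(m,n)$, and it increases when we move north or west.

\begin{dfn}
A \emph{cylindric shape} is a non-empty proper subset $F$ of $\Z^2$ that is
invariant under translation by $\pm(m,n)$ and contains, with any cell, all cells
weakly north-west of it.
\end{dfn}

The heights of the cells of $F$ are bounded below. The \emph{border} of $F$ is a
periodic lattice path, with one east step for each column and one north step for
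each row. A corner of a cell of $F$ either lies on the border or is the top left
corner of a cell of $F$, but not both.

\subsection{Fillings, Chains and Patterns}
\begin{dfn}
A \emph{filling} is a map $\pi:\Z^2\to\N$. It is \emph{periodic} if it is
invariant under translation by $(m,n)$ and its column sums are finite. Its
\emph{weight} is then $x_1^{c_1}\cdots x_m^{c_m}y_1^{r_1}\cdots y_n^{r_n}$,
where $c_i$ is the sum of column $i$ and $r_j$ the sum of row $j$. A
\emph{filling of $F$} is a periodic filling that vanishes outside $F$.
\end{dfn}

The non-zero cells of a periodic filling have bounded height. In particular,
only finitely many of them lie north-west or south-east of any given point.

\begin{dfn}
An \emph{ne-chain} of length $l$ is a sequence of $l$ non-zero cells, each
strictly north-east of the previous one. In an \emph{NE-chain} each cell is
weakly north-east of the previous one, and a cell may be used as many times as
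its entry says. A \emph{chain in $F$} is a chain whose smallest enclosing
rectangle lies in $F$.
\end{dfn}

\begin{dfn}
A \emph{pattern} is a translation invariant set $P$ of non-zero fillings with
finite support. An \emph{occurrence} of $P$ in $\pi$ is an element $\sigma\in P$
with $\sigma\le\pi$ entrywise. If there is none, $\pi$ \emph{avoids} $P$. The
\emph{skew sum} $P\ominus Q$ consists of all $\sigma+\tau$ with $\sigma\in P$
and $\tau\in Q$ such that every non-zero cell of $\tau$ is strictly south-east
of every non-zero cell of $\sigma$.
\end{dfn}

The two kinds of chains of length $l$ form patterns $\sne_l$ and $\wne_l$, and
we put $\bullet=\sne_1=\wne_1$. A finite permutation is identified with the
pattern of all $0$-$1$-fillings order isomorphic to its graph. We write
$I_l=12\cdots l$ and $J_l=l\cdots21$. Thus $I_l=\sne_l$, and for example
$3412=I_2\ominus I_2$ and $4123=I_1\ominus I_3$.

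\subsection{Affine Permutations}\label{sec:affine}
An \emph{affine permutation} of size $n$ is a bijection $w:\Z\to\Z$ with
$w(i+n)=w(i)+n$ and $\sum_{i=1}^n(w(i)-i)=0$. We identify it with the periodic
filling, for $m=n$, that has ones in the cells $(i,w(i))$.

If the condition on the sum is dropped, the sum is still a multiple of $n$, and
it grows by $n$ when $w$ is replaced by $w+1$. So every bijection with
$w(i+n)=w(i)+n$ differs from exactly one affine permutation by an additive
constant.

\subsection{Partitions}
The size of a partition $\lambda$ is $|\lambda|$, and partitions are added part
by part. With $h_l$ and $e_l$ the complete homogeneous and elementary symmetric
polynomials in $x=(x_1,\dots,x_m)$ or $y=(y_1,\dots,y_n)$, we set
\[
  H=\sum_{l\ge0}h_l(x)h_l(y),\qquad
  E=\sum_{l\ge0}e_l(x)e_l(y),\qquad
  \dot H=\sum_{l\ge1}l\,h_l(x)h_l(y).
\]

\section{Growth Diagrams}

We treat two variants of the Robinson--Schensted--Knuth correspondence at once.
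In the variant RSK, \emph{chain} means ne-chain and \emph{strip} means
horizontal strip. In the variant dual RSK$'$, \emph{chain} means NE-chain and
\emph{strip} means vertical strip. We write $\kappa\prec\alpha$ if
$\alpha/\kappa$ is a strip.

\subsection{Local Rules and Greene's Theorem}
A \emph{growth diagram} consists of a filling and a labelling of the corners of
its cells by partitions, such that every cell
\[
\begin{array}{ccc}\kappa&&\alpha\\&e&\\\beta&&\rho\end{array}
\]
with entry $e$ obeys a local rule. We recall what is needed about Sergey Fomin's
rules~\cite{Fomin} and Curtis Greene's theorem~\cite{Greene}; see
\cite[Section~4]{Kratt} or \cite[Section~3.3]{Rubey}. Compared with these
sources, our diagrams are reflected in a horizontal line.

\begin{thm}\label{thm:Greene}
For each variant there is a local rule with the following properties.
\begin{enumerate}
\item For all partitions $\alpha$ and $\beta$, the rule is a bijection from the
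pairs $(\kappa,e)$ with $\kappa\prec\alpha$, $\kappa\prec\beta$ and $e\in\N$ to
the partitions $\rho$ with $\alpha\prec\rho$ and $\beta\prec\rho$. It satisfies
$|\rho|+|\kappa|=|\alpha|+|\beta|+e$.
\item Consider a growth diagram on a finite rectangle whose top and left sides
are labelled $\emptyset$, and let $\lambda$ be the label of a corner $v$. Then
the number of parts of $\lambda$ is the length of the longest chain north-west
of $v$. Moreover, $\lambda_1+\dots+\lambda_l$ is the largest total length of $l$
sequences of cells north-west of $v$ that run south-east, weakly for RSK and
strictly for dual RSK$'$, and together use no cell more often than its entry.
\end{enumerate}
\end{thm}

For RSK the rule is $\rho_1=\max(\alpha_1,\beta_1)+e$ and
$\rho_{i+1}=\max(\alpha_{i+1},\beta_{i+1})+\min(\alpha_i,\beta_i)-\kappa_i$.

We call the partition in (2) the \emph{shape} of the filling north-west of $v$,
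and denote it by $\lambda_\pi(v)$. Its size is the sum of the entries north-west
of $v$. It is also defined when $\pi$ is periodic, because only finitely many
non-zero entries are involved.

\begin{lem}\label{lem:add}
If the top and left sides of a finite rectangle are labelled with a constant
partition $\nu$, then the growth diagram of a filling $\pi$ of this rectangle
has label $\nu+\lambda_\pi(v)$ at the corner $v$.
\end{lem}
\begin{proof}
Place a finite filling of shape $\nu$ strictly north-west of the rectangle, and
consider the growth diagram of a larger rectangle containing both, with top and
left sides labelled $\emptyset$. All corners on the top and left sides of the
small rectangle receive the label $\nu$, so the given diagram is part of the
larger one. Any south-east sequence in the added filling can be concatenated
with any south-east sequence in $\pi$. Hence the maxima in
Theorem~\ref{thm:Greene}(2) add up.
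\end{proof}

\subsection{Growth Diagrams on the Cylinder}
\begin{dfn}
A \emph{border sequence} of a cylindric shape $F$ is a labelling of the corners
on its border by partitions, invariant under translation by $(m,n)$, such that
each east step adds a strip and each north step removes a strip.
\end{dfn}

For a filling $\pi$ of $F$, let $\Lambda_\pi$ be the border sequence
$v\mapsto\lambda_\pi(v)$. For a border sequence $\Lambda$ and a partition $\nu$,
let $\Lambda+\nu$ be obtained by adding $\nu$ to every label. This is again a
border sequence.

\begin{prop}\label{prop:border}
The map $(\pi,\nu)\mapsto\Lambda_\pi+\nu$ is a bijection from the pairs
consisting of a filling of $F$ and a partition to the border sequences of $F$.
All labels of $\Lambda_\pi+\nu$ have at most $t$ parts if and only if $\nu$ has
at most $t$ parts and $\pi$ has no chain of length $t+1$ in $F$.
\end{prop}
\begin{proof}
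A border sequence extends uniquely to a growth diagram on $F$. Indeed, treat the
cells in order of increasing height. The right and bottom edges of a cell either
lie on the border or belong to cells already treated, so
Theorem~\ref{thm:Greene}(1) determines its entry and its top left label. By
uniqueness, the diagram is invariant under translation by $(m,n)$.

Let $\nu$ be a label of smallest size in this diagram, attained at a corner $u$.
Labels can only shrink when we move north or west, so every corner weakly
north-west of a translate of $u$ is labelled $\nu$. This includes every corner
whose height exceeds that of $u$ by at least $mn$. By the size relation in
Theorem~\ref{thm:Greene}(1), all cells of large height have entry $0$. The
entries therefore form a filling $\pi$ of $F$. Given a corner $v$, apply
Lemma~\ref{lem:add} to a large rectangle with bottom right corner $v$. It shows
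that $v$ is labelled $\nu+\lambda_\pi(v)$. So the map is surjective.

Conversely, for any $\pi$ and $\nu$, the same lemma shows that
$v\mapsto\nu+\lambda_\pi(v)$ is a growth diagram on $F$ with entries $\pi$. It
is the unique extension of $\Lambda_\pi+\nu$, and it equals $\nu$ at large
heights. So the map is injective.

Finally, a chain is a chain in $F$ if and only if it lies north-west of some
corner on the border. The last assertion now follows from
Theorem~\ref{thm:Greene}(2).
\end{proof}

\section{Moving Columns and Rows}

Let $\Lambda$ be a border sequence whose labels have at most $t$ parts, and
regard the labels as vectors in $\N^t$. Let $A$ be the $t\times m$ matrix whose
$i$th column is the vector added by the east step of column $i$. Let $B$ be the
$t\times n$ matrix whose $j$th column is the vector removed by the north step of
row $j$. We call $(A,B)$ the \emph{steps} of $\Lambda$. Since $\Lambda$ is
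periodic, $A$ and $B$ have the same row sums. The next theorem says that this is
the only constraint.

\begin{thm}\label{thm:cylinder}
Let $F$ be a cylindric shape and $t\ge0$. Taking the steps of $\Lambda_\pi$ is a
bijection from the fillings $\pi$ of $F$ without a chain of length $t+1$ in $F$
to the pairs of a $t\times m$ matrix $A$ and a $t\times n$ matrix $B$ with equal
row sums. The entries of $A$ and $B$ range over $\N$ for ne-chains and over
$\{0,1\}$ for NE-chains. The column sums of $A$ and $B$ are the column sums and
the row sums of $\pi$, respectively.

In particular, the weight generating function of these fillings is $H^t$ for
ne-chains and $E^t$ for NE-chains, whatever the shape $F$.
\end{thm}
\begin{proof}
Fix a pair $(A,B)$ as in the statement. We determine all border sequences with
these steps. Choose a corner on the border, and give it an unknown label
$\mu\in\Z^t$. Every other label is then $\mu$ plus a known vector, and the
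labelling is periodic because the row sums of $A$ and $B$ agree. We agree that
all labels have $(t+1)$st part $0$.

For dual RSK$'$, we obtain a border sequence if and only if, for all $i\le t$,
the $i$th part of each label is at least its $(i+1)$st part. For RSK, we obtain
one if and only if, for each step and all $i\le t$, the $i$th part of the
smaller label is at least the $(i+1)$st part of the larger label. In both cases
these are finitely many conditions, each bounding a single difference
$\mu_i-\mu_{i+1}$ from below. Together they read
\[
  \mu_i-\mu_{i+1}\ge g_i\qquad(1\le i\le t)
\]
for certain integers $g_i$. Let $\Lambda$ be the solution with equality
throughout. Then the border sequences with steps $(A,B)$ are exactly the
sequences $\Lambda+\nu$, where $\nu$ is a partition with at most $t$ parts.

By Proposition~\ref{prop:border}, we have $\Lambda=\Lambda_\pi+\nu$ for a
partition $\nu$ and a filling $\pi$ without a chain of length $t+1$ in $F$. The
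sequence $\Lambda_\pi$ has the same steps, so $\Lambda_\pi=\Lambda+\nu'$ for a
partition $\nu'$. This forces $\nu=\nu'=\emptyset$. Thus $(A,B)$ is the image of
$\pi$. If it is also the image of $\pi'$, then $\Lambda_{\pi'}=\Lambda_\pi+\nu''$
for some $\nu''$, and Proposition~\ref{prop:border} gives $\pi'=\pi$.

The assertion on column and row sums holds because $|\lambda_\pi(v)|$ is the sum
of the entries north-west of $v$. Finally, each of the $t$ rows of the pair
$(A,B)$ contributes a factor $H$, or $E$, to the generating function.
\end{proof}

For example, let $m=n=1$, and let both $A$ and $B$ be the $l$th unit vector. In
the variant RSK, the labels of $\Lambda$ alternate between $(1^{l-1})$ and
$(1^l)$. The filling has its ones on the $l$th diagonal, counted from the
border.

\begin{rmk}
To transfer a filling to any other cylindric shape, we arrange its steps along
the new border, take the smallest border sequence with these steps, and run the
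local rules backwards. Permuting the columns of $A$ or of $B$ beforehand
permutes the column or row sums. For moon polyominoes, the content of the
shape has to be kept fixed~\cite{Rubey}. On the cylinder, only $m$ and $n$
matter.
\end{rmk}

\section{Pattern Avoiding Affine Permutations}

We now turn to the conjecture. Andrew Crites~\cite{Crites} enumerated the affine
permutations avoiding a pattern of length three, which gives the case $k=2$ of
the theorem below. For length four he left open the patterns $3142$, $3412$ and
$4123$, up to symmetry. The first of these falls under the work of Neal Madras
and Justin Troyka on decomposable affine permutations~\cite{MT1}. There are also
results on pairs of patterns: Edward Richmond and William
Slofstra~\cite{RichmondSlofstra} treated $3412$ together with $4231$, and Stella
Jiahui Li~\cite{Li} treated pairs containing $312$. To our knowledge, no case
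with $k\ge3$ has been proved before.

\begin{thm}\label{thm:main}
Let $a,b\ge1$ and $k=a+b-1$. The number of affine permutations of size $n$ that
avoid $I_a\ominus I_b$ is
\[
  \frac1k\sum_{n_1+\dots+n_k=n}\binom{n}{n_1,\dots,n_k}^2 .
\]
\end{thm}

For $k=3$, summing first over $n_1+n_2=j$ gives~\eqref{eq:Crites}, whose values
are $1,5,31,213,1551,\dots$ In general, the number is asymptotic to
$k^{2n+k/2-1}(4\pi n)^{(1-k)/2}$, by the estimate of the sum
in~\cite{RichmondShallit}.

We first prove a formula for arbitrary periodic fillings, and then extract
Theorem~\ref{thm:main} as one of its coefficients.

\begin{dfn}
Two periodic fillings are \emph{equivalent} if they differ by a translation by a
multiple of $(0,n)$. For a pattern $P$, let $G_P$ be the sum of the weights of
the equivalence classes of non-zero periodic fillings that avoid $P$. We allow
infinite coefficients.
\end{dfn}

Note that these translations preserve weights and act freely on non-zero
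periodic fillings.

\begin{thm}\label{thm:series}
For all $a,b\ge1$ and $k=a+b-1$,
\[
  G_{\sne_a\ominus\sne_b}=H^{k-1}\dot H
  \qquad\text{and}\qquad
  G_{\wne_a\ominus\wne_b}=E^{k-1}\dot H .
\]
\end{thm}

The proof rests on two lemmas. Given a pattern $P$ and a periodic filling $\pi$,
let $F(\pi)$ be the set of cells $z$ such that $\pi$ has an occurrence of $P$
strictly south-east of $z$. This set is periodic and closed under moving north
or west, and it contains no cells of very small height. So $F(\pi)$ is empty if
$\pi$ avoids $P$, and is a cylindric shape otherwise.

\begin{lem}\label{lem:split}
Let $P$ be any pattern, and let $C$ be $\sne_a$ or $\wne_a$. Write
$\pi=\xi+\eta$, where $\eta$ is the restriction of $\pi$ to $F(\pi)$. Then
$\pi\mapsto(\xi,\eta)$ is a bijection from the periodic fillings avoiding
$C\ominus P$ to the pairs such that
\begin{itemize}
\item $\xi$ is a periodic filling avoiding $\bullet\ominus P$, and
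\item $\eta$ is a filling of $F(\xi)$ without a chain of length $a$ in $F(\xi)$,
where $\eta=0$ if $F(\xi)$ is empty.
\end{itemize}
Moreover, $F(\xi)=F(\pi)$.
\end{lem}
\begin{proof}
Let $\pi$ be any periodic filling. Clearly $F(\xi)\subseteq F(\pi)$. Let
$z\in F(\pi)$. Among the cells of $F(\pi)$ weakly south-east of $z$, choose $z'$
such that the sum of the entries strictly south-east of $z'$ is minimal. Take an
occurrence of $P$ strictly south-east of $z'$. None of its non-zero cells lies
in $F(\pi)$, since such a cell would contradict the choice of $z'$. So it is an
occurrence in $\xi$, and $z\in F(\xi)$. Thus $F(\xi)=F(\pi)$. In particular
$\xi$ vanishes on $F(\xi)$, which means exactly that $\xi$ avoids
$\bullet\ominus P$.

Conversely, let $\xi$ avoid $\bullet\ominus P$, let $\eta$ be any filling of
$F(\xi)$, and put $\pi=\xi+\eta$. Suppose that $\pi$ has an occurrence of $P$
strictly south-east of $z$. Either it is an occurrence in $\xi$, or it uses a
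cell of $F(\xi)$, and then $z$ lies north-west of that cell. In both cases
$z\in F(\xi)$. Hence $F(\pi)=F(\xi)$, and $\pi$ is mapped to $(\xi,\eta)$.

It remains to identify the fillings that avoid $C\ominus P$. A chain of length
$a$ in $\pi$ extends to an occurrence of $C\ominus P$ if and only if the bottom
right cell of its smallest enclosing rectangle lies in $F(\pi)$. This happens if
and only if it is a chain of $\eta$ in $F(\pi)$.
\end{proof}

\begin{lem}\label{lem:base}
We have $G_{\bullet\ominus\bullet}=\dot H$.
\end{lem}
\begin{proof}
Fix column sums $c_1,\dots,c_m$ and row sums $r_1,\dots,r_n$ with common total
$N>0$, and extend both periodically. We must show that there are $N$ equivalence
classes with these sums.

Let $(\gamma_s)_{s\in\Z}$ be a weakly increasing sequence that contains each
integer $i$ exactly $c_i$ times, and define $(\delta_s)_{s\in\Z}$ in the same
way from the row sums. Then $\gamma_{s+N}=\gamma_s+m$ and
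$\delta_{s+N}=\delta_s+n$. A filling avoids $\bullet\ominus\bullet$ if and only
if its cells, listed with multiplicities, can be arranged to run weakly
north-east. So the fillings in question are those whose list is
$(\gamma_s,\delta_{s+p})_{s\in\Z}$ for some $p\in\Z$.

Increasing $p$ by one increases the sum of the heights over one period by $mn$,
so different values of $p$ give different fillings. Translation by $(0,n)$
replaces $p$ by $p+N$. Hence there are $N$ classes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:series}]
Let $C_l=\sne_l$ and $K=H$, or let $C_l=\wne_l$ and $K=E$. Apply
Lemma~\ref{lem:split} with $P=C_b$. The translates of a non-zero cell form an
infinite chain, so every non-zero periodic filling contains $P$. Therefore $\pi$
is non-zero if and only if $\xi$ is, and in that case $F(\xi)$ is a cylindric
shape. The bijection commutes with translations. By Theorem~\ref{thm:cylinder},
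the possible $\eta$ have generating function $K^{a-1}$, independently of $\xi$.
Thus
\begin{equation}\label{eq:peel}
  G_{C_a\ominus C_b}=K^{a-1}\,G_{\bullet\ominus C_b}.
\end{equation}
Replacing $(a,b)$ by $(b,1)$ and using Lemma~\ref{lem:base}, we find
$G_{C_b\ominus\bullet}=K^{b-1}\dot H$. Rotation by $180$ degrees exchanges
$C_b\ominus\bullet$ and $\bullet\ominus C_b$, and it permutes the $x_i$ among
themselves and the $y_j$ among themselves. Since $K^{b-1}\dot H$ is symmetric in
each set of variables, $G_{\bullet\ominus C_b}=K^{b-1}\dot H$ as well.
Substituting this into~\eqref{eq:peel} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $m=n$. The periodic fillings of weight $x_1\cdots x_ny_1\cdots y_n$ are the
bijections with $w(i+n)=w(i)+n$. Adding a constant to $w$ does not affect
pattern avoidance. By Section~\ref{sec:affine}, each affine permutation accounts
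for exactly $n$ equivalence classes, namely those of $w,w+1,\dots,w+n-1$. The
number we seek is therefore
\[
  \frac1n\,[x_1\cdots x_ny_1\cdots y_n]\,H^{k-1}\dot H
  =\frac1n\sum_{n_1+\dots+n_k=n}n_k\binom{n}{n_1,\dots,n_k}^2 .
\]
By symmetry in $n_1,\dots,n_k$, the factor $n_k$ may be replaced by $n/k$.
\end{proof}

Three examples show the limits of these results. First,
Theorem~\ref{thm:cylinder} fails for chains running south-east, which behave
like ne-chains in finite Ferrers shapes~\cite{Kratt}. For $m=n=1$ we may put
ones on any single diagonal of $F$. This gives infinitely many fillings of the
same weight without a south-east chain of length two.

Second, Theorem~\ref{thm:main} does not extend to all patterns avoiding $321$.
For $n=2$, three affine permutations avoid $3142$, whereas five avoid $3412$.

Third, the equality between $3412$ and $4123$ cannot be refined by Coxeter
length. For $n=4$, an element of length three lies in a finite parabolic
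subgroup, so it is a direct sum of blocks with at most three inversions each. It
must avoid $3412$, but it may contain $4123$.

\section{Further Consequences}

Throughout Sections~\ref{sec:des} and~\ref{sec:01} we keep $k=a+b-1$.

\subsection{Descent Sets}\label{sec:des}
In contrast to length, descent sets are respected. A \emph{descent} of $w$ is an
integer $i$ with $w(i)>w(i+1)$.

\begin{cor}
Let $S=\{s_1<\dots<s_m\}$ be a non-empty subset of $\{1,\dots,n\}$. Put
$s_0=s_m-n$ and $c_i=s_i-s_{i-1}$. The number of affine permutations of size $n$
that avoid $I_a\ominus I_b$ and have all their descents in $S+n\Z$ is the
coefficient of $x_1^{c_1}\cdots x_m^{c_m}$ in
\[
  \frac1n\sum_{n_1+\dots+n_k=n}n_k\binom{n}{n_1,\dots,n_k}\,
  e_{n_1}(x)\cdots e_{n_{k-1}}(x)\,h_{n_k}(x).
\]
In particular, the distribution of the descent set depends only on $a+b$.
\end{cor}
\begin{proof}
Merge the columns $s_{i-1}+1,\dots,s_i$ into a single column $i$, periodically.
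This is a bijection from the periodic bijections that increase on these
intervals to the periodic fillings of weight
$x_1^{c_1}\cdots x_m^{c_m}y_1\cdots y_n$. Increasing subsequences become
NE-chains, and inversions become pairs of cells in strict south-east position.
So occurrences of $I_a\ominus I_b$ correspond to occurrences of
$\wne_a\ominus\wne_b$. Now extract the coefficient of $y_1\cdots y_n$ from
$E^{k-1}\dot H$, and divide by $n$ as before. The last claim follows by
inclusion--exclusion, since only the identity has no descents.
\end{proof}

\subsection{Fillings with Zeros and Ones}\label{sec:01}
The existence of an ne-chain depends only on the support of a filling. As
in~\cite{Rubey}, this lets us pass from arbitrary fillings to $0$-$1$-fillings.

\begin{cor}
A periodic $0$-$1$-filling that avoids $I_a\ominus I_b$ has at most
$k(m+n-1)+1$ ones per period. The number of equivalence classes attaining this
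bound is
\[
  (m+n-1)\binom{m+n-2}{m-1}^k .
\]
\end{cor}
\begin{proof}
Let $f_j$ be the number of classes with $j\ge1$ ones per period. Setting all
$x_i=s$ and all $y_j=1$ turns $H$ into
\[
  \sum_{l\ge0}\binom{l+m-1}{l}\binom{l+n-1}{l}s^l
  =\frac{\sum_i\binom{m-1}{i}\binom{n-1}{i}s^i}{(1-s)^{m+n-1}}=:\varphi(s).
\]
Sorting fillings by their support, Theorem~\ref{thm:series} gives
\[
  \sum_jf_j\Bigl(\frac{s}{1-s}\Bigr)^j=s\,\varphi'(s)\,\varphi(s)^{k-1}.
\]
The right hand side equals $p(s)/(1-s)^d$, where $d=k(m+n-1)+1$ and $p$ is a
polynomial of degree at most $d$ with $p(1)=(m+n-1)\binom{m+n-2}{m-1}^k$.
Substituting $s=u/(1+u)$ shows that $\sum_jf_ju^j$ is a polynomial of degree $d$
with leading coefficient $p(1)$.
\end{proof}

\subsection{Involutions}
\begin{cor}
The number of affine involutions of size $n$ that avoid $I_a\ominus I_a$ is the
constant term of $\bigl(1+\sum_{i=1}^{a-1}(z_i+z_i^{-1})\bigr)^n$.
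\end{cor}
\begin{proof}
Let $m=n$ and $F=\{(i,j):j>i\}$. An involution $w$ contains $I_a\ominus I_a$ if
and only if it has an ne-chain of length $a$ in $F$. Indeed, such a chain and
its mirror image in the diagonal form an occurrence. Conversely, if the upper
chain of an occurrence is not a chain in $F$, then the mirror image of the lower
chain is.

The restriction to $F$ identifies affine involutions with the fillings of $F$
that satisfy $c_i+r_i\le1$ for all $i$. By Theorem~\ref{thm:cylinder}, we are
thus counting pairs $(A,B)$ with $a-1$ rows and equal row sums such that, for
each $i$, the $i$th columns of $A$ and $B$ together contain at most a single
one. The constant term counts the same pairs.
\end{proof}

\subsection{Bounded Affine Permutations}
Following Neal Madras and Justin Troyka~\cite{MT1}, an affine permutation of
size $n$ is \emph{bounded} if $|w(i)-i|<n$ for all $i$. They conjectured that,
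for every sum indecomposable pattern, the bounded affine permutations avoiding
it have the same exponential growth rate as the ordinary permutations avoiding
it. They verified this for decreasing patterns, among others~\cite{MT1,MT2}. Our
decomposition extends their result to all patterns obtained from a decreasing
one by reversing an initial and a final segment.

\begin{cor}
Let $\tau=I_a\ominus J_c\ominus I_b$ with $a,b\ge1$ and $c\ge0$, and let
$k=a+b+c-1$. The number of bounded affine permutations of size $n$ avoiding
$\tau$ is $k^{2n+o(n)}$. Hence the conjecture holds for $\tau$.
\end{cor}
\begin{proof}
By~\cite{BWX}, replacing an initial or final skew summand $I_l$ by $J_l$ does
not change the number of ordinary permutations avoiding a pattern. By Amitai
Regev's estimate~\cite{Regev}, $k^{2n+o(n)}$ permutations of size $n$ avoid
$J_{k+1}$, and hence equally many avoid $\tau$. Since $\tau$ is sum
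indecomposable, their periodic extensions avoid $\tau$. They are also bounded.
This proves the lower bound.

Now let $w$ be bounded and avoid $\tau$. Lemma~\ref{lem:split} with
$P=J_c\ominus I_b$ gives $w=\xi+\eta$, where $\xi$ avoids $J_{c+1}\ominus I_b$.
By Theorem~\ref{thm:cylinder}, once $\xi$ is known, $\eta$ is determined by
assigning one of $a-1$ letters to each column and each row modulo $n$ that it
occupies. The same lemma rotated by $180$ degrees, with $P=J_{c+1}$, gives
$\xi=\xi'+\eta'$, where $\xi'$ avoids $J_{c+2}$. Once $\xi'$ is known, $\eta'$
is determined in the same way using $b-1$ further letters.

Sort the non-zero cells of $\xi'$ by the length of the longest decreasing
subsequence of $\xi'$ that ends in them. This splits $\xi'$ into at most $c+1$
periodic increasing subsequences. Each of these is determined by its columns and
rows modulo $n$ and by its value in its first positive column. As $w$ is
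bounded, there are fewer than $2n$ choices for that value.

Altogether, $w$ is determined by two words of length $n$ in $k$ letters and at
most $c+1$ such values. This gives the upper bound $(2n)^{c+1}k^{2n}$.
\end{proof}

\end{document}
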